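\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\side}{side}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\ch}{ch}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The number of pieces in the bi-Lipschitz decomposition of a Lipschitz map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a $1$-Lipschitz map from the unit cube of $\R^k$ into a metric space splits into $\exp(C_k/\alpha)$ pieces with lower Lipschitz constant $\alpha$, and a remainder whose image has $k$-dimensional Hausdorff content at most $C_k\alpha$. We also show that $\exp(c_k/\alpha)$ pieces may be needed, even for maps into $\R^k$ and even if the lower Lipschitz constant is allowed to be much smaller. Thus the logarithm of the best number of pieces in the theorems of Jones and Schul is comparable to $1/\alpha$. Coarse Lipschitz maps are included.
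\end{abstract}

\section{Introduction}

Our main result is the following. Here $h^k(E)=\inf\{\sum\diam(U_i)^k: E\subset\bigcup U_i\}$ is the Hausdorff content.

\begin{theorem}\label{t:upper}
For each $k\geq1$ there are constants $c_1,c_2$, depending only on $k$, with the following property. Let $0<\alpha<1$ and $\epsilon\geq0$, let $\M$ be a metric space, and let $f:[0,1]^k\to\M$ satisfy
\[
\dist(f(x),f(x'))\leq|x-x'|+\epsilon .
\]
Then there are compact sets $F_1,\dots,F_M\subset[0,1]^k$, with
\[
M\leq\exp(c_2/\alpha),
\]
such that $\dist(f(x),f(x'))\geq\alpha|x-x'|-8\epsilon$ whenever $x,x'$ lie in the same $F_i$, and
\[
h^k\big(f([0,1]^k\setminus(F_1\cup\dots\cup F_M))\big)\leq c_1\alpha .
\]
\end{theorem}

The bound on $M$ is optimal in every dimension, apart from the value of $c_2$.

\begin{theorem}\label{t:lower}
Let $k\geq1$, $0<\beta\leq\frac12$ and $\delta>0$. There is a piecewise affine $1$-Lipschitz map $f:[0,1]^k\to\R^k$ with the following property. If $|f(x)-f(x')|\geq\delta|x-x'|$ on each of the sets $F_1,\dots,F_M$, and $h^k(f([0,1]^k\setminus\bigcup F_i))\leq\beta$, then
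\[
M\geq2^{\frac1{4\beta}-3}.
\]
\end{theorem}

The content $c_1\alpha$ also has the right order, as the linear map $(x_1,\dots,x_{k-1},\alpha x_k/2)$ shows. We do not try to optimize the dependence of the constants on $k$. For a single big piece we obtain the following.

\begin{cor}\label{c:piece}
Let $E\subset[0,1]^k$, and let $f:E\to\M$ be $1$-Lipschitz with $h^k(f(E))\geq\theta>0$. There is a set $F\subset E$ with $h^k(f(F))\geq\exp(-C/\theta)$ on which $\dist(f(x),f(x'))\geq c\theta|x-x'|$. Here $c,C>0$ depend only on $k$. The bound $\exp(-C/\theta)$ is optimal apart from the value of $C$.
\end{cor}

Big bi-Lipschitz pieces of Lipschitz maps into Euclidean space were found by David \cite{David}, and the decomposition in that setting is due to Jones \cite{Jones}. Schul \cite{Schul} proved Theorem \ref{t:upper} with an unspecified $M=M(\alpha,k)$, and deduced that big pieces of Lipschitz images give big pieces of bi-Lipschitz images in Ahlfors regular metric spaces. Corollary \ref{c:piece} makes the constants in that implication explicit. Later work treats maps which lower dimension \cite{AS,DSch}, other domains \cite{Meyerson,Li,GCD}, and parabolic maps \cite{BHS}.

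The proof in \cite{Schul} gives $M=2^{C(k)N}$, where $N$ is the number of nested bad cubes that are tolerated. A parenthesis there states that $N\sim1/\alpha$, but the implied constant depends on $\alpha$. The bad cubes are counted by a square sum of $\beta$ numbers, and each is only shown to contribute $\epsilon_0(\alpha,k)^2$ times its volume (Lemmas 2.3 and 2.4 of the arXiv version). Following that argument gives $\epsilon_0^2\sim\alpha^{2k+2}$, and so $M\leq\exp(C\alpha^{-2k-3})$. We know of no earlier proof of the bound $\exp(C/\alpha)$, even for $\M=\R^k$, and of no earlier exponential lower bound.

As in \cite{Jones,Schul}, we count the folds of $f$ and then separate the two sides of each fold. To avoid the losses in the count, we first replace $k-1$ of the coordinates, one at a time, by Lipschitz functions of $f$. This is done on the regions of a corona decomposition, and its price is only $\exp(o(1/\alpha))$ pieces. What remains is a family of curves, whose folds can be counted by their length.

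Several of the tools are borrowed. Corona decompositions are as in David and Semmes \cite{DS}, and their use together with changes of variables is close in spirit to \cite{AS,DSch}. Our stopping time is a form of quantitative metric differentiation; compare \cite{AS2}. The functional \eqref{e:gamma} is a variant of the truncated variation \cite{Loch}. In place of Jones' coding we toss coins, as in the usual proof of Hansel's lemma on coverings by complete bipartite graphs, and then pass from a fractional cover to a cover, as in \cite{Lovasz}.

\begin{proof}[Proof of Corollary \ref{c:piece}]
Embed $\M$ isometrically in $\ell^\infty(\M)$ and extend $f$, coordinate by coordinate, to a $1$-Lipschitz map on $[0,1]^k$. We may assume $c_1\geq k^{k/2}\geq\theta$. Apply Theorem \ref{t:upper} with $\epsilon=0$ and $\alpha=\theta/(2c_1)$. By subadditivity, one of the sets $F=E\cap F_i$ has $h^k(f(F))\geq\theta/(2M)$. Optimality is shown at the end of Section \ref{s:example}.
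\end{proof}

\section{Proof of Theorem \ref{t:upper}}

\subsection{Definitions}

We write $|x|$ for the Euclidean norm, $\|x\|$ for the maximum norm, $B(x,r)$ for closed balls in the maximum norm, and $|E|$ for Lebesgue measure. Cubes have sides parallel to the axes, and are half-open unless we say otherwise. The dyadic subcubes of a cube are obtained from it by repeated bisection. The concentric dilate of $Q$ by $\lambda$ is $\lambda Q$.

Throughout, $\Lambda$ is a large parameter, which will be comparable to $1/\alpha$, and
\[
S_0=\Lambda^{1/k},\qquad p=1+\frac1k .
\]

Let $1\leq n\leq k$, and write points of $\R^k$ as $x=(z,y)\in\R^{k-n}\times\R^n$. Let $A\geq1$ and $S_0\leq L\leq A\Lambda$. An {\bf $(n,A,L)$-model} is a pair $(\rho,\tau)$, where $\rho$ is a pseudometric on $\R^k$, $\tau:\R^k\to[0,\infty)$, and
\begin{gather*}
\|z-z'\|\leq\rho(x,x')\leq A\|z-z'\|+L\|y-y'\|,\\
|\tau(x)-\tau(x')|\leq A\Lambda\|x-x'\| .
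\end{gather*}
One should think of $\rho$ as an approximation to $\Lambda\dist(f(\cdot),f(\cdot))$, of $\tau$ as the error, and of $z$ as the coordinates already replaced. Put
\[
d(x,x')=\rho(x,x')+\tau(x)+\tau(x'),\qquad \diam_d(B)=\sup_{x,x'\in B}d(x,x').
\]
Note that $d(x,x)$ may be positive. A point $x$ is {\bf $\kappa$-regular} if
\begin{equation}\label{e:regular}
|\{u\in\R^k: d(x,u)\leq r\}|\leq\kappa\Lambda^{1-n}r^k\qquad\text{for all }r>0 .
\end{equation}

Our random sets are Borel sets determined by countably many independent choices, each among finitely many options. Their joint measurability will be clear from the constructions. For a random set $F$ let
\[
\cost_F(x)=-\log\mathbb P(x\in F).
\]
Costs add when independent random sets are intersected. For a family of sets $\cB$, with repetitions allowed, let $N_\cB=\sum_{B\in\cB}\chi_B$.

\subsection{The proof}

The theorem rests on the following lemma, which is proved in Section \ref{s:estimates}.

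\begin{lemma}\label{l:main}
Given $1\leq n\leq k$ and $A,q\geq1$, there are $c,\kappa,C,\Lambda_0>0$ such that the following holds for $\Lambda\geq\Lambda_0$. For every $(n,A,L)$-model and every cube $Q_0$ there are a random set $F\subset Q_0$, a Borel set $Z\subset Q_0$, and a countable family $\cB$ of Borel subsets of $Q_0$ ($Z$ and $\cB$ are not random) such that:
\begin{itemize}
\item[(a)] $d(x,x')\geq c\|x-x'\|$ for all $\kappa$-regular points $x,x'\in F$;
\item[(b)] $\sum_{B\in\cB}\diam_d(B)^k\leq CL^n|Q_0|$ and $|Z|\leq C\Lambda^{-q}|Q_0|$;
\item[(c)] $\cost_F(x)\leq C\big(N_\cB(x)+(L/S_0)^p\log^{n+1}\Lambda\big)$ for $x\in Q_0\setminus Z$.
\end{itemize}
\end{lemma}

In the rest of this section constants depend only on $k$. If $\epsilon>\sqrt k$, the whole cube is an admissible piece. So assume $\epsilon\leq\sqrt k$. Then $h^k(f([0,1]^k))\lesssim1$, and by enlarging $c_1$ we may assume that $\alpha$ is small.

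For $w\in\M$ and $x,x'\in\R^k$ let
\[
\varphi_w(x)=\inf_{u\in[0,1]^k}\{\dist(w,f(u))+|x-u|\},\qquad
\rho_0(x,x')=\sup_{w}|\varphi_w(x)-\varphi_w(x')| .
\]
Then $\rho_0(x,x')\leq|x-x'|$. On $[0,1]^k$ we have $\dist(w,f(x))-\epsilon\leq\varphi_w(x)\leq\dist(w,f(x))$, and therefore
\begin{equation}\label{e:rho0}
|\rho_0(x,x')-\dist(f(x),f(x'))|\leq\epsilon .
\end{equation}
Take the constants of Lemma \ref{l:main} for $n=k$, $A=\sqrt k$, $q=1$, and set $\Lambda=c/(\alpha\sqrt k)$. As $\alpha$ is small, $\Lambda\geq\Lambda_0$ and $\kappa\Lambda\geq3^k$. Apply the lemma to $Q_0=[0,1)^k$ and the $(k,\sqrt k,\sqrt k\Lambda)$-model
\[
\rho=\Lambda\rho_0,\qquad \tau(x)=\Lambda\Big(\frac\epsilon2+\inf_{u\in Q_0}\|x-u\|\Big).
\]
By (a) and \eqref{e:rho0}, any two $\kappa$-regular points of $F$ satisfy
\begin{equation}\label{e:lower}
\dist(f(x),f(x'))\geq\alpha|x-x'|-2\epsilon .
\end{equation}

\begin{lemma}\label{l:cover}
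Let $X_1$ be the set of $x\in Q_0$ which are not $\kappa$-regular or have $N_\cB(x)\geq\Lambda$. Then $X_1$ is covered by closed $\rho_0$-balls of radii $s_j\geq\epsilon$ with $\sum s_j^k\lesssim1/\Lambda$.
\end{lemma}

\begin{proof}
If $x\in Q_0$ is not $\kappa$-regular, there is $s>0$ such that $\{u:d(x,u)\leq\Lambda s\}$ has measure greater than $\kappa\Lambda s^k$. This set is nonempty, so $s\geq\epsilon$. It lies in $[-s,1+s]^k$, so $s<1$. Thus the $\rho_0$-ball of radius $s$ about $x$ meets $[-1,2]^k$ in measure greater than $\kappa\Lambda s^k$. The $5r$-covering lemma now gives the required cover of the irregular points.

Each nonempty $B\in\cB$ lies in a $\rho_0$-ball of radius $\diam_d(B)/\Lambda\geq\epsilon$. By (b), the $k$-th powers of these radii have sum $\lesssim1$, and we may enlarge them slightly to make them positive. Choose a disjoint subfamily of these balls whose $5$-fold dilates cover all of them. Remove it, and repeat, $\lceil\Lambda\rceil$ times in all. Each round removes at most one ball containing a given point. So in every round the dilates cover $\{N_\cB\geq\Lambda\}$, and in some round the $k$-th powers of the radii have sum $\lesssim1/\Lambda$.
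\end{proof}

We have $(L/S_0)^p\lesssim\Lambda^{1-1/k^2}$. Hence (c) gives $\cost_F(x)\leq C_1\Lambda$ for $x\in Q_0\setminus Z$ with $N_\cB(x)<\Lambda$. Take $M=\lceil\Lambda e^{C_1\Lambda}\rceil\leq\exp(c_2/\alpha)$ independent copies of $F$. Each such $x$ is missed by all of them with probability at most $e^{-\Lambda}$. By Fubini's theorem, we can fix an outcome in which the set of such $x$ that are missed has measure at most $e^{-\Lambda}$. Let $F_i'$ be the set of $\kappa$-regular points of the $i$-th copy. Then \eqref{e:lower} holds on each $F_i'$, and
\[
[0,1]^k\setminus\textstyle\bigcup F_i'\subset X_1\cup X_2,\qquad |X_2|\lesssim1/\Lambda .
\]

If $\epsilon=0$, let $F_i$ be the closure of $F_i'$. Since $h^k(f(X_2))\lesssim|X_2|$, Lemma \ref{l:cover} finishes the proof.

If $\epsilon>0$, divide $[0,1]^k$ into congruent closed cubes of diameter between $\epsilon/2$ and $\epsilon$, and let $F_i$ be the union of those which meet $F_i'$. Then \eqref{e:lower} holds on $F_i$ with $8\epsilon$ in place of $2\epsilon$. A small cube which meets no $F'_i$ either meets $X_1$ or is contained in $X_2$. Cubes of the first kind lie in the doubles of the balls of Lemma \ref{l:cover}, whose images have diameter at most $5s_j$ by \eqref{e:rho0}. A cube $Q$ of the second kind has $\diam(f(Q))^k\leq(2\epsilon)^k\lesssim|Q|$. So the image of the remainder has content $\lesssim1/\Lambda\sim\alpha$. This proves Theorem \ref{t:upper}.

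\section{Cost estimates}\label{s:estimates}

We now prove Lemma \ref{l:main}, first for $n=1$ and then by induction on $n$, for all $A$ and $q$ at once. Constants may depend on $k,A,q$, but not on $\Lambda$, $L$, $Q_0$ or the model. All random choices are independent.

We use the standard John--Nirenberg estimate for Carleson sequences.

\begin{lemma}\label{l:JN}
Let $\cT$ be a family of dyadic subcubes of $Q_0$, and let $a_Q\geq0$ satisfy $\sum_{Q\in\cT,\,Q\subset R}a_Q|Q|\leq K|R|$ for all $R\in\cT$. Then $\sum_{\cT}a_Q\chi_Q\lesssim K\log\Lambda$ outside a set of measure at most $\Lambda^{-q}|Q_0|$.
\end{lemma}

\begin{proof}
Let $\Omega_j=\{\sum a_Q\chi_Q>2jK\}$. By Chebyshev's inequality, $|\Omega_1|\leq|Q_0|/2$. The set $\Omega_j$ is the union of the maximal $R\in\cT$ with $\sum_{Q\supset R}a_Q>2jK$. The cubes strictly containing such an $R$ contribute at most $2jK$, so $|R\cap\Omega_{j+1}|\leq|R|/2$. Hence $|\Omega_j|\leq2^{-j}|Q_0|$.
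\end{proof}

Call a pair $(x,x')$ in $Q_0$, with $r=\|x-x'\|>0$, {\bf blurred} if
\[
\tau(x)\leq r\quad\text{and}\quad|\{u\in B(x,r):\tau(u)>r\}|\geq r^k/2 .
\]

\begin{lemma}\label{l:blurred}
There is a random subset of $Q_0$ which contains no blurred pair, and whose cost is $\lesssim\log^2\Lambda$ outside a set of measure at most $\Lambda^{-q}|Q_0|$.
\end{lemma}

\begin{proof}
Mark a dyadic subcube $R$ of $Q_0$ if
\[
|\{u\in9R:\side(R)<\tau(u)\leq4A\Lambda\side(R)\}|\geq|R|/2 .
\]
A point $u$ belongs to the set on the left for $\lesssim\log\Lambda$ cubes $R$. So the marked cubes satisfy the hypothesis of Lemma \ref{l:JN} with $a_R=1$ and $K\sim\log\Lambda$. Color the cubes of each generation by their position modulo $3$. For each generation choose one of the $3^k$ colors uniformly at random, and delete the marked cubes of the other colors. The cost at $x$ is $k\log3$ times the number of marked cubes containing $x$, which is bounded by Lemma \ref{l:JN}.

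Let $(x,x')$ be blurred, and let $R\ni x$ and $R'\ni x'$ be dyadic cubes with side in $(r/2,r]$. They are distinct and have different colors. The ball $B(x,r)$ lies in $9R\cap9R'$, and $\tau\leq2A\Lambda r$ on it. So both cubes are marked, and one of them is deleted.
\end{proof}

\begin{lemma}\label{l:flat}
Suppose that $n\geq2$, $L\leq AS_0$ and $\kappa\leq\frac12(4A)^{-k}$. Then $d(x,x')\geq\|x-x'\|$ for all $\kappa$-regular points $x,x'$ of the random set of Lemma \ref{l:blurred}.
\end{lemma}

\begin{proof}
Suppose $d(x,x')<r=\|x-x'\|$. Then $\tau(x)\leq r$. If $u\in B(x,r)$ and $\tau(u)\leq r$, then $d(x,u)\leq4AS_0r$. By \eqref{e:regular}, such $u$ have measure at most $\kappa(4A)^k\Lambda^{2-n}r^k\leq r^k/2$. So the pair is blurred.
\end{proof}

\subsection{The case $n=1$}

Let $\ell_0=\side(Q_0)$ and write $Q_0=Y_0\times[a,a+\ell_0)$. (If $k=1$, then $Y_0$ is a point of measure one.) For $z\in Y_0$ let $\gamma_z(t)=(z,t)$. For $D>0$ put
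\begin{equation}\label{e:gamma}
\Gamma_z(D)=\max\Big\{\sum_{i=0}^{j}\rho(\gamma_z(t_i),\gamma_z(t_{i+1}))-jD\Big\},
\end{equation}
where the maximum is over $j\geq0$ and $a=t_0\leq t_1\leq\dots\leq t_{j+1}=a+\ell_0$. The sum is at most $L\ell_0$. So the maximum is attained, and $0\leq\Gamma_z(D)\leq L\ell_0$. Also $\Gamma_z(D)$ is lower semicontinuous in $z$. Let $\Sigma_z(D)=\{t_1,\dots,t_j\}$ for some maximizer. Testing $\Gamma_z(D/2)$ with the same points gives
\begin{equation}\label{e:count}
D\cdot\#\Sigma_z(D)\leq2\big(\Gamma_z(D/2)-\Gamma_z(D)\big).
\end{equation}
Suppose that $a\leq y\leq t\leq y'\leq a+\ell_0$ and that $\Sigma_z(D)$ does not meet $(y,y')$. Adding the three points $y,t,y'$ cannot improve the maximizer. By the triangle inequality,
\[
\rho(\gamma_z(y),\gamma_z(t))+\rho(\gamma_z(t),\gamma_z(y'))-\rho(\gamma_z(y),\gamma_z(y'))\leq3D,
\]
and hence
\begin{equation}\label{e:nofold}
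\rho(\gamma_z(y),\gamma_z(t))\leq\rho(\gamma_z(y),\gamma_z(y'))+\tfrac32D .
\end{equation}

For each $D=2^{-i}\ell_0$, $i\geq0$, and each dyadic subcube $Y$ of $Y_0$ of side $D$, choose a point $z_{Y,D}\in Y$ at which the right side of \eqref{e:count} is at most its mean over $Y$. For each $b\in\Sigma_{z_{Y,D}}(D)$ put into $\cB$ the set
\[
B_{Y,D,b}=\{u\in Q_0:\ \rho(u,(z_{Y,D},b))\leq23AD,\ \tau(u)\leq2D\}.
\]
Its $d$-diameter is at most $50AD$. By \eqref{e:count} and telescoping,
\[
\sum_{B\in\cB}\diam_d(B)^k\lesssim\int_{Y_0}\sum_D\big(\Gamma_z(D/2)-\Gamma_z(D)\big)\,dz\leq L|Q_0| .
\]

Let $F$ be the intersection of three random sets.
\begin{enumerate}
\item The set of Lemma \ref{l:blurred}. Its exceptional set is our $Z$.
\item A uniformly chosen dyadic subcube of $Q_0$ with side in $(\ell_0/(2L),\ell_0/L]$. Its cost is $\lesssim\log\Lambda$.
\item What remains of $Q_0$ when, for each $B_{Y,D,b}$, we toss a fair coin and delete either $B_{Y,D,b}\cap\{y\leq b\}$ or $B_{Y,D,b}\cap\{y>b\}$. Its cost is $N_\cB\log2$.
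\end{enumerate}
Thus (b) and (c) hold. We prove (a) with $c=1$ and $\kappa=\frac12(13A)^{-k}$.

Suppose that $x=(z,y)$ and $x'=(z',y')$ are $\kappa$-regular points of $F$ with $d(x,x')<r=\|x-x'\|$. Then $\tau(x),\tau(x')$ and $\|z-z'\|$ are less than $r$, so we may assume $y'=y+r$. Let
\[
\lambda=\max_{y\leq t\leq y'}\rho(x,(z,t))\leq Lr\leq\ell_0 .
\]

Assume first that $\lambda\leq10Ar$. The box $\{z'':\|z''-z\|\leq r\}\times[y,y']$ lies in $B(x,r)$ and has measure at least $r^k$. Its points $u$ with $\tau(u)\leq r$ satisfy $d(x,u)\leq13Ar$, so by \eqref{e:regular} they have measure at most $r^k/2$. The pair is therefore blurred, which is impossible.

So $\lambda>10Ar$. Choose $D=2^{-i}\ell_0$ with $10AD\leq\lambda<20AD$, and note that $r<2D$. Let $Y\ni z$ have side $D$, and write $\gamma=\gamma_{z_{Y,D}}$. Then
\[
\rho(\gamma(y),\gamma(y'))\leq AD+2D+3AD\leq6AD,
\]
while $\rho(\gamma(y),\gamma(t))\geq\lambda-2AD\geq8AD$ for some $t\in[y,y']$. Thus \eqref{e:nofold} fails, and there is $b\in\Sigma_{z_{Y,D}}(D)$ with $y<b<y'$. We have $\rho(x,\gamma(b))\leq21AD$ and $\rho(x',\gamma(b))\leq23AD$. So $x$ and $x'$ lie in opposite halves of $B_{Y,D,b}$, and one of them was deleted. This contradiction proves the case $n=1$.

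\subsection{The case $n\geq2$}

Let $\cL$ be the set of functions $\varphi:\R^k\to\R$ with $|\varphi(x)-\varphi(x')|\leq\rho(x,x')$ for all $x,x'$. Then $\rho(x,x')=\sup_{\varphi\in\cL}|\varphi(x)-\varphi(x')|$. We need the following corona decomposition, which is proved in the appendix.

\begin{lemma}\label{l:corona}
If $\Lambda$ is large in terms of $k$ and $A$, we can assign to each dyadic subcube $Q$ of $Q_0$ a number $S_Q\in[S_0,L]$, a family $\ch(Q)$ of disjoint proper dyadic subcubes of $Q$, called its children, and a function $\tau_Q:\R^k\to[0,\infty)$, with the following properties. Let $\cT$ consist of $Q_0$, its children, their children, and so on.
\begin{itemize}
\item[(i)] $\sum_{Q\in\cT,\,Q\subset R}S_Q^p|Q|\lesssim L^p|R|$ for all $R\in\cT$.
\item[(ii)] The Lipschitz constant of $\tau_Q$ is $\lesssim\Lambda$, and $\tau_Q\lesssim\Lambda^2s_Q$ on $Q$. Here $s_Q(x)$ is the side of the child of $Q$ containing $x$, or $0$ if there is none.
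\item[(iii)] For a constant $C_0=C_0(k)\geq1$, all $\varphi\in\cL$ and all $x,x'\in\R^k$,
\[
|\varphi(x)-\varphi(x')|\leq A\|z-z'\|+C_0S_Q\|y-y'\|+\tau_Q(x)+\tau_Q(x').
\]
\item[(iv)] If $S_Q>S_0$, there are $g\in\cL$ and $v\in\R^n$ with $|v|=S_Q$ such that $\psi(x)=g(x)-v\cdot y$ satisfies, for all $x,x'\in\R^k$,
\[
|\psi(x)-\psi(x')|\leq A\|z-z'\|+\frac{S_Q}{2\sqrt n}\|y-y'\|+\tau_Q(x)+\tau_Q(x').
\]
\end{itemize}
\end{lemma}

For each $Q\in\cT$ we treat the pairs of points of $Q$ which do not lie in a common child.

\begin{lemma}\label{l:onecube}
Assume Lemma \ref{l:main} for $n-1$. There are constants $c',\kappa>0$ such that, for large $\Lambda$ and each $Q\in\cT$, there are a random set $F_Q\subset Q$, a Borel set $Z_Q\subset Q$ and a countable family $\cB_Q$ of Borel subsets of $Q$ with
\begin{gather}
\sum_{B\in\cB_Q}\diam_d(B)^k\lesssim S_Q^n|Q|,\qquad|Z_Q|\lesssim\Lambda^{-q-2}|Q|,\label{e:Qb}\\
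\cost_{F_Q}\lesssim N_{\cB_Q}+(S_Q/S_0)^p\log^n\Lambda\quad\text{on }Q\setminus Z_Q,\label{e:Qc}
\end{gather}
and such that $d(x,x')\geq\frac12c'\|x-x'\|$ for all $\kappa$-regular $x,x'\in F_Q$ which are not in a common child of $Q$.
\end{lemma}

\begin{proof}
Write $S=S_Q$. We first construct a random set $F_Q'\subset Q$ which satisfies \eqref{e:Qb} and \eqref{e:Qc}, and whose $\kappa$-regular points satisfy
\begin{equation}\label{e:approx}
c'\|x-x'\|\leq d(x,x')+2\tau_Q(x)+2\tau_Q(x').
\end{equation}

Let $\Delta(x,x')=A\|z-z'\|+C_0S\|y-y'\|$. For $\varphi\in\cL$ put
\[
\hat\varphi(x)=\inf_{u\in\R^k}\{\varphi(u)+\tau_Q(u)+\Delta(x,u)\}.
\]
By (iii), $|\hat\varphi-\varphi|\leq\tau_Q$. Define
\[
\hat\rho(x,x')=\max\Big\{\|z-z'\|,\ \sup_{\varphi\in\cL}|\hat\varphi(x)-\hat\varphi(x')|\Big\},\qquad\hat\tau=\tau+\tau_Q .
\]
Then $\hat\rho\leq\Delta$ and $|\hat\rho(x,x')-\rho(x,x')|\leq\tau_Q(x)+\tau_Q(x')$. So the function $\hat d$ associated with $(\hat\rho,\hat\tau)$ satisfies
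\begin{equation}\label{e:compare}
d(x,x')\leq\hat d(x,x')\leq d(x,x')+2\tau_Q(x)+2\tau_Q(x').
\end{equation}

Suppose $S=S_0$. Then $(\hat\rho,\hat\tau)$ is an $(n,A',C_0S_0)$-model for some $A'=A'(k,A)\geq C_0$. By \eqref{e:compare}, $\kappa$-regular points remain $\kappa$-regular in it. Lemmas \ref{l:blurred} and \ref{l:flat}, applied in $Q$ with exponent $q+2$, give $F_Q'$ with $\cB_Q$ empty.

Suppose $S>S_0$, and take $g,v,\psi$ from (iv). After permuting the $y$ coordinates, $|v_1|\geq S/\sqrt n$. Define $\hat\psi$ as we defined $\hat\varphi$, but with $S/(2\sqrt n)$ in place of $C_0S$, and let
\[
G(x)=v\cdot y+\hat\psi(x),\qquad\Phi(z,y)=(z,G(z,y),y_2,\dots,y_n).
\]
Then $|G-g|\leq\tau_Q$. The function $G$ is $A$-Lipschitz in $z$ and has Lipschitz constant $\lesssim S$ in $y$. It is monotone in $y_1$, with slope between $S/(2\sqrt n)$ and $2S$ in absolute value. Therefore $\Phi$ is a bi-Lipschitz bijection of $\R^k$, and it multiplies measures by a factor between $S/(2\sqrt n)$ and $2S$. Write $\Phi(x)=(\tilde z,\tilde y)$, where $\tilde z=(z,G(x))$ and $\tilde y=(y_2,\dots,y_n)$. The bounds on $G$ give
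\[
S|y_1-y_1'|\lesssim\|\tilde z-\tilde z'\|+S\|\tilde y-\tilde y'\| .
\]
It follows that $\|x-x'\|\lesssim\|\Phi(x)-\Phi(x')\|$ and $\Delta(x,x')\lesssim\|\tilde z-\tilde z'\|+S\|\tilde y-\tilde y'\|$. Hence
\[
\tilde\rho(\Phi(x),\Phi(x'))=\max\{\hat\rho(x,x'),|G(x)-G(x')|\},\qquad\tilde\tau(\Phi(x))=\hat\tau(x)
\]
define an $(n-1,A',L')$-model, with $A'=A'(k,A)$ and $S\leq L'\lesssim S$.

Since $g\in\cL$ and $|G-g|\leq\tau_Q$, inequality \eqref{e:compare} also holds with $\tilde d(\Phi(x),\Phi(x'))$ in place of $\hat d(x,x')$. In particular, if $x$ is $\kappa$-regular, then
\[
|\{u:\tilde d(\Phi(x),u)\leq r\}|\leq2S\kappa\Lambda^{1-n}r^k\leq2A\kappa\Lambda^{1-(n-1)}r^k .
\]
So $\Phi(x)$ is $2A\kappa$-regular in the new model. We take $\kappa$ small enough for Lemma \ref{l:main}, with parameters $n-1$, $A'$, $q+2$, to apply to such points.

Cover $\Phi(Q)$ by $\lesssim S$ disjoint cubes of side $\side(Q)$, and apply that lemma in each of them. Choose one of these cubes uniformly at random, and let $F_Q'$ be the part of $Q$ which $\Phi$ maps into its random set. Let $\cB_Q$ and $Z_Q$ be the preimages in $Q$ of the families and exceptional sets of all these cubes. Then \eqref{e:approx} follows from (a) and \eqref{e:compare}. By (b) and the first inequality of \eqref{e:compare},
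\[
\sum_{B\in\cB_Q}\diam_d(B)^k\lesssim S\cdot S^{n-1}|Q|,\qquad|Z_Q|\lesssim S^{-1}\cdot S\cdot\Lambda^{-q-2}|Q| .
\]
The choice of the cube costs $\lesssim\log\Lambda$, so (c) gives \eqref{e:Qc}. This completes the construction of $F_Q'$.

It remains to remove the error terms in \eqref{e:approx}. By (ii), there is $W\sim\Lambda^2$ such that $\tau_Q\leq\frac18c'Ws_Q$ on $Q$. For $P\in\ch(Q)$ let $P^*=(2W+1)P$. Select each child independently with probability
\[
\pi=(2W+1)^{-k}\Lambda^{-q-2}.
\]
Let $F_Q''$ consist of those $x\in Q$ for which the child containing $x$, if there is one, is selected, and $x\notin P^*$ for every other selected child $P$. If $x,x'\in F_Q''$ are not in a common child, then $\|x-x'\|\geq W\max\{s_Q(x),s_Q(x')\}$. So the error terms in \eqref{e:approx} add up to at most $\frac12c'\|x-x'\|$.

Let $\nu=\sum_{P\in\ch(Q)}\chi_{P^*}$. Then $\mathbb P(x\in F_Q'')\geq\pi(1-\pi)^{\nu(x)}$ and $\int\nu\leq(2W+1)^k|Q|$. Thus $\nu\leq1/\pi$ outside a set of measure at most $\Lambda^{-q-2}|Q|$, whose part in $Q$ we add to $Z_Q$. Off this set the cost of $F_Q''$ is at most $\log(4/\pi)\lesssim\log\Lambda$. Take $F_Q=F_Q'\cap F_Q''$.
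\end{proof}

We can now finish the proof of Lemma \ref{l:main}. Let
\[
F=\{x\in Q_0:\ x\in F_Q\text{ for every }Q\in\cT\text{ containing }x\},
\]
and let $\cB$ be the union of the families $\cB_Q$. Given two distinct points of $Q_0$, there is a smallest $Q\in\cT$ containing both, and they are not in a common child of $Q$. This gives (a). Since $p\leq2\leq n$, (i) and \eqref{e:Qb} give
\[
\sum_{B\in\cB}\diam_d(B)^k\lesssim L^{n-p}\sum_{Q\in\cT}S_Q^p|Q|\lesssim L^n|Q_0| .
\]
By (i) and Lemma \ref{l:JN},
\begin{equation}\label{e:tops}
\sum_{Q\in\cT}(S_Q/S_0)^p\chi_Q\lesssim(L/S_0)^p\log\Lambda
\end{equation}
outside a set of measure at most $\Lambda^{-q}|Q_0|$. Let $Z$ be the union of this set and all the $Z_Q$. By (i) again, $\sum_{\cT}|Q|\lesssim(L/S_0)^p|Q_0|\lesssim\Lambda^2|Q_0|$. So $|Z|\lesssim\Lambda^{-q}|Q_0|$, and (b) holds. Finally, summing \eqref{e:Qc} over the cubes of $\cT$ which contain $x$ and using \eqref{e:tops} gives (c).

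\section{Proof of Theorem \ref{t:lower}}\label{s:example}

Fix an integer $J>1/\delta$. We define piecewise linear functions $g_N:[0,2N+1]\to[0,1]$, with slopes $\pm1$, $g_N(0)=0$ and $g_N(2N+1)=1$, together with compact sets $E_N$ such that $g_N(E_N)=[0,1]$.

Let $g_0(t)=t$ and $E_0=[0,1]$. Given $g_N$, divide $[0,1]$ into $2J$ equal intervals $I_1,\dots,I_{2J}$. The function $g_{N+1}$ first climbs from $0$ to $1$. It crosses the even intervals with slope $1$, and each odd interval by a copy of $g_N$ scaled by $1/(2J)$ in both variables. This takes time $N+1$. It then descends to $0$ with slope $-1$, and climbs again with the roles of odd and even exchanged. The total time is $2N+3$. Let $E_{N+1}$ be the union of the $2J$ copies of $E_N$.

\begin{lemma}\label{l:small}
If $F\subset E_N$ is compact and $|g_N(s)-g_N(t)|\geq\delta|s-t|$ on $F$, then $|g_N(F)|\leq2^{-N}$.
\end{lemma}

\begin{proof}
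The case $N=0$ is clear. In $E_{N+1}$, the copies of $E_N$ over $I_{2j-1}$ and $I_{2j}$ belong to different climbs, so they are at distance at least $1$. The values of $g_{N+1}$ on them differ by at most $1/J<\delta$. Hence $F$ meets at most one of the two, and at most $J$ copies in all. By induction and scaling, each of these contributes at most $2^{-N}/(2J)$ to $|g_{N+1}(F)|$.
\end{proof}

Let $m=2N+1$, and put
\[
f(x)=\Big(x_1,\dots,x_{k-1},\frac{g_N(mx_k)}m\Big),\qquad E=[0,1]^{k-1}\times\frac1mE_N .
\]
Then $f$ is $1$-Lipschitz and $|f(E)|=1/m$. If $f$ has lower Lipschitz constant $\delta$ on a set $F$, the same is true on $\overline F$. Lemma \ref{l:small} and Fubini's theorem then give
\begin{equation}\label{e:small}
|f(\overline F\cap E)|\leq2^{-N}/m .
\end{equation}
In $\R^k$ the content $h^k$ dominates Lebesgue outer measure. So sets $F_1,\dots,F_M$ as in the theorem must satisfy $(1-M2^{-N})/m\leq\beta$. Take $N=\lfloor\frac1{4\beta}-\frac12\rfloor$. Then $\beta\leq1/(2m)$, and hence $M\geq2^{N-1}\geq2^{\frac1{4\beta}-3}$. This proves Theorem \ref{t:lower}.

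Since $h^k$ is comparable to Lebesgue outer measure in $\R^k$, \eqref{e:small} also shows that Corollary \ref{c:piece} is optimal: take $f|_E$ and $\theta=1/m$. Note that almost every value of $f$ is taken only $m$ times, so the exponential growth is not caused by multiplicity.

\section{Appendix}

Here we prove Lemma \ref{l:corona}. Constants in this section depend only on $k$, unless we say otherwise. We write $\avg_R$ for the mean over $R$, and assume that $\Lambda$ is so large that $S_0\geq2A$.

\subsection*{The stopping time}

Each $\varphi\in\cL$ is Lipschitz, with $|\nabla_y\varphi|\leq L$ almost everywhere. For a cube $R$ put
\[
S_R=\max\Big\{S_0,\ \sup_{\varphi\in\cL}|\avg_R\nabla_y\varphi|\Big\}\in[S_0,L].
\]
The supremum is attained by the Arzel\`a--Ascoli theorem, because $\avg_R\nabla_y\varphi$ is a boundary integral of $\varphi$.

Fix $Q$ and let $S=S_Q$. If $S>S_0$, let $g\in\cL$ attain the supremum for $Q$. Otherwise let $g=0$. Put $v_R=\avg_R\nabla_yg$ and $v=v_Q$. For $R\subset Q$ define
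\[
e(R)=S_R^p-S^p-pS^{p-2}\,v\cdot(v_R-v).
\]
We claim that $e(R)\geq0$, and that for each $0<\eta<1$ there is $C_\eta\geq1$ with
\begin{equation}\label{e:excess}
|v_R-v|\leq\eta S+C_\eta S^{1-p}e(R),\qquad S_R\lesssim S+S^{1-p}e(R).
\end{equation}
By homogeneity we may divide all the quantities by $S$, and so check this for $S=1$. If $g=0$, then $S_R\geq1$, $e(R)=S_R^p-1$, and the claim is clear. Otherwise $|v|=1$ and $S_R\geq|v_R|$, so
\[
e(R)\geq|v_R|^p-1-p\,v\cdot(v_R-v).
\]
As a function of $v_R$, the right side is continuous, positive except at $v$, and superlinear at infinity. This gives $e(R)\geq0$ and the first inequality. The second follows from $e(R)\geq S_R^p-1-p(S_R-1)$ and $p>1$.

The number $\eta=\eta(k)$ will be fixed below. Let $H$ be a power of $2$ with $L\leq H<2L$. The {\bf cells} of a cube $R$ are its $H^k$ dyadic subcubes of side $\side(R)/H$. A dyadic subcube $R$ of $Q$ is {\bf bad} if the mean of $e$ over its cells exceeds $\eta S^p/C_\eta$, and {\bf good} otherwise. Two dyadic subcubes of $Q$ are {\bf neighbors} if they have the same side and their closures meet; a cube is its own neighbor. Let $\cS$ be the family of maximal dyadic subcubes of $Q$ which have a bad neighbor. The children of $Q$ are the cells of the cubes of $\cS$. Let $U$ be their union.

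\subsection*{Proof of (i)}

Let $P\in\cS$. A bad neighbor of $P$ is contained in some $P_1\in\cS$. Either it equals $P_1$, or $P_1$ touches $P$ and is at least twice as large. In the second case repeat the argument with $P_1$. The process ends at a bad cube $R\in\cS$, and summing the sides along the way shows that $P$ lies in the closure of $5R$. Since $e\geq0$, it follows that
\begin{equation}\label{e:U}
S^p|U|\leq5^kS^p\sum_{R\in\cS\text{ bad}}|R|\lesssim\sum_{R\in\ch(Q)}e(R)|R| .
\end{equation}

Put $\Psi(R)=(L^p-S_R^p)|R|\geq0$. Almost everywhere we have $S^p+pS^{p-2}v\cdot(\nabla_yg-v)\leq L^p$. This is clear if $g=0$, and otherwise it follows from the convexity of $|\cdot|^p$. Since $\int_Q(\nabla_yg-v)=0$,
\begin{align*}
\sum_{R\in\ch(Q)}e(R)|R|
&=\sum_{R\in\ch(Q)}S_R^p|R|-S^p|Q|+\int_{Q\setminus U}\big(S^p+pS^{p-2}v\cdot(\nabla_yg-v)\big)\\
&\leq\Psi(Q)-\sum_{R\in\ch(Q)}\Psi(R).
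\end{align*}
Together with \eqref{e:U} this gives
\[
S_Q^p|Q|\lesssim\Psi(Q)-\sum_{R\in\ch(Q)}\Psi(R)+L^p|Q\setminus U| .
\]
Sum this over the cubes $Q\in\cT$ contained in a given cube of $\cT$, one generation at a time. The terms in $\Psi$ telescope, and the sets $Q\setminus U$ are disjoint. This proves (i).

\subsection*{Proof of (ii)--(iv)}

Let $\psi$ be either a function in $\cL$ or the function $g-v\cdot y$. In both cases $\psi$ is $A$-Lipschitz in $z$, and $|\nabla_y\psi|\leq2L$. By \eqref{e:excess}, for each good cube the mean of $|\avg_{R'}\nabla_y\psi|$ over its cells $R'$ is at most $\theta$, where $\theta=CS$ in the first case and $\theta=2\eta S$ in the second. Neither $C$ nor the implied constants in the rest of the proof depend on $\eta$.

For $x\in Q$ let $t(x)=Hs_Q(x)$. This is the side of the cube of $\cS$ containing $x$, or $0$ if there is none. Suppose that $t(x)<r\leq\side(Q)$, that $T\subset Q\cap B(x,2r)$ is a cube of side $r$, and that $\omega:T\to\R^n$ has $|\omega|\lesssim1$ and Lipschitz constant $\lesssim1/r$. We claim that
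\begin{equation}\label{e:weak}
|\avg_T(\omega\cdot\nabla_y\psi)|\lesssim\theta+1 .
\end{equation}
Indeed, let $R\ni x$ be the smallest dyadic subcube of $Q$ with side at least $\min\{2r,\side(Q)\}$. Then $r\leq\side(R)<4r$, so $R$ is not contained in a cube of $\cS$. Hence all its neighbors are good, and they cover $T$. Consider their cells. Those which meet $\partial T$ occupy a fraction $\lesssim1/H$ of $T$. On each of the other cells in $T$, replace $\omega$ by its value at the center, with an error $\lesssim1/H$. The main terms contribute $\lesssim\theta$, and the errors contribute $\lesssim L/H\leq1$. This proves \eqref{e:weak}.

For $x\in Q$ and $0<r\leq\side(Q)$ let $\lambda=r/\side(Q)$. The cube $T(x,r)=x+\lambda(Q-x)$ has side $r$ and lies in $Q\cap B(x,r)$. Put $\psi_r(x)=\avg_{T(x,r)}\psi$. Then $\psi_r$ is $A$-Lipschitz in $z$, and
\[
\partial_r\psi_r(x)=\avg_{u\in T(x,r)}\Big(\nabla\psi(u)\cdot\frac{u-x}r\Big),\qquad
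\nabla_y\psi_r(x)=(1-\lambda)\avg_{T(x,r)}\nabla_y\psi .
\]
Both quantities are always $\lesssim L$. For $r>t(x)$ the first is $\lesssim\theta+A$, by \eqref{e:weak}. Integrating in $r$,
\[
|\psi_r(x)-\psi(x)|\lesssim(\theta+A)r+Lt(x).
\]

Now let $x,x'\in Q$ with $r=\|y-y'\|>0$. For $x''$ on the segment from $(z,y)$ to $(z,y')$ we have $T(x'',r)\subset B(x,2r)$. Using \eqref{e:weak} if $r>t(x)$, and the trivial bound otherwise,
\[
|\psi_r(z,y)-\psi_r(z,y')|\lesssim(\theta+1)r+Lt(x).
\]
Also $|\psi_r(z,y')-\psi_r(z',y')|\leq A\|z-z'\|$. Adding these estimates, we get
\begin{equation}\label{e:pointwise}
|\psi(x)-\psi(x')|\leq A\|z-z'\|+C'(\theta+A)\|y-y'\|+C'L(t(x)+t(x'))
\end{equation}
with $C'=C'(k)$. This holds trivially when $y=y'$.

Finally, for $x\in\R^k$ let
\[
t_*(x)=\inf_{u\in Q}\{t(u)+\|x-u\|\}.
\]
The function $t_*$ is $1$-Lipschitz, and $t_*\leq t$ on $Q$. The Lipschitz constant of $\psi$ and the coefficients in \eqref{e:pointwise} are all $\lesssim L$. Apply \eqref{e:pointwise} to points $u,u'$ which nearly attain $t_*(x)$ and $t_*(x')$. This shows that \eqref{e:pointwise} holds for all $x,x'\in\R^k$ with the last term replaced by $\tau_Q(x)+\tau_Q(x')$, where $\tau_Q=C''Lt_*$ and $C''=C''(k)$.

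Since $H<2L\leq2A\Lambda$, (ii) holds, with constants depending on $k$ and $A$. The case $\psi\in\cL$ gives (iii). For (iv), fix $\eta$ so that $2C'\eta\leq1/(4\sqrt k)$, and take $\Lambda$ so large that $C'A\leq S_0/(4\sqrt k)$. This completes the proof of Lemma \ref{l:corona}.

\end{document}
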